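# A short proof of global existence for a viscoelastic rate-type fluid with stress diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Málek, Průša and Süli proved that a viscoelastic rate-type model with stress diffusion and Korteweg stress has global weak solutions for large data, on Lipschitz domains in every dimension $d\ge2$. Their proof passes through three nested approximations. We prove the full theorem with one system of ordinary differential equations, one energy identity and one passage to the limit. No fixed-point argument, Gronwall estimate, eigenfunction basis or elliptic regularity is needed.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a Lipschitz domain (bounded, as usual). Let $T>0$ and $Q=\Omega\times(0,T)$, and let $\varrho,\nu,\nu_1,\mu,\sigma$ be positive constants. With $Dv=\frac12(\nabla v+\nabla v^{\mathsf T})$, the model of [1] is

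$$
\begin{gathered}
\varrho\big(\partial_tv+\operatorname{div}(v\otimes v)\big)+\nabla p=\operatorname{div}(2\nu Dv-\sigma\nabla b\otimes\nabla b),\qquad \operatorname{div}v=0,\\
\nu_1\dot b+\mu(b^2-b)-2\sigma b^2\Delta b=0,\qquad \dot b:=\partial_tb+\operatorname{div}(bv),
\end{gathered}
$$

with $v=0$ and $\nabla b\cdot n=0$ on $\partial\Omega$.

We write $H^k=W^{k,2}(\Omega)$, $\|\cdot\|$ for the $L^2(\Omega)$ norm, and $\langle g,h\rangle$ for the integral over $\Omega$ of the pointwise scalar product. Let $H$ and $V$ be the closures in $L^2$ and in $H^1$ of the smooth, compactly supported, divergence-free fields. Put
$$Z=V\cap (H^{d+1})^d,$$
with the $H^{d+1}$ norm. This is a separable Hilbert space, dense in $H$. The bracket also denotes the pairing of $Z^*$ with $Z$. Finally, $C_w$ denotes weakly continuous functions; on $[0,T]$ these are bounded.

**Theorem.** *Let $v_0\in H$ and $b_0\in H^1$, with $\alpha\le b_0\le\beta$ a.e. for constants $0<\alpha\le1\le\beta$. There is a pair $(v,b)$ with the following properties.*

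*(i) We have $\alpha\le b\le\beta$ a.e. in $Q$, and*
$$
\begin{gathered}
v\in C_w([0,T];H)\cap L^2(0,T;V),\qquad b\in C_w([0,T];H^1),\\
\partial_tv\in L^2(0,T;Z^*),\qquad \partial_tb\in L^2(0,T;L^1(\Omega)),\qquad \dot b,\ \Delta b\in L^2(Q).
\end{gathered}
$$

*(ii) For a.e. $t$, all $w\in Z$ and all $\phi\in H^1$,*
$$
\varrho\langle\partial_tv,w\rangle+\langle2\nu Dv-\sigma\nabla b\otimes\nabla b-\varrho v\otimes v,\nabla w\rangle=0,\tag{1}
$$
$$
\big\langle\nu_1b^{-2}\dot b+\mu(1-b^{-1}),\phi\big\rangle+2\sigma\langle\nabla b,\nabla\phi\rangle=0.\tag{2}
$$

*(iii) Let $\mathcal E(v,b)=\frac12\int_\Omega\big(\varrho|v|^2+\sigma|\nabla b|^2+\mu(b-\ln b)\big)$. For every $t\in[0,T]$,*
$$
\mathcal E(v(t),b(t))+\int_0^t\!\!\int_\Omega\Big(2\nu|Dv|^2+\frac{\nu_1}{2b^2}|\dot b|^2\Big)\le\mathcal E(v_0,b_0).
$$

*(iv) $\|v(t)-v_0\|+\|b(t)-b_0\|_{H^1}\to0$ as $t\to0^+$.*

Such constants $\alpha,\beta$ exist exactly when $b_0>0$ and $b_0,1/b_0\in L^\infty(\Omega)$. The statement therefore contains the whole main theorem of [1] (Theorem 4.1 there), in which the two time derivatives are only asserted to be $L^1$ in time.

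## 2. Earlier proofs and what is new

**The original proof.** The formal energy estimate tests the equation for $b$ with $\partial_tb+v\cdot\nabla b$. This function does not belong to a Galerkin space for $b$. For that reason [1] uses separate Galerkin dimensions for $b$ and $v$. It first removes the approximation of $b$, using three auxiliary Gronwall estimates. Only then does it derive the energy inequality and remove the approximation of $v$. The Galerkin system itself is solved by a third approximation, a time discretization treated with Brouwer's theorem.

**Related results.** We know of no other proof of the theorem in this generality. Later work on stress diffusion treats a compressible periodic problem [2], or models without Korteweg stress [3, 4].

The system is also a Navier–Stokes/Allen–Cahn system with mobility proportional to $b^2$. The classical method for such systems is the semi-Galerkin and fixed-point scheme of Lin and Liu [5]. Li and Ye [6] use a scheme of this type for variable mobility and density. Emmrich and Lasarzik [7] use a simultaneous Galerkin approximation for the related Ericksen–Leslie system. Both [6] and [7] rely on $H^2$ estimates up to the boundary, which fail on general Lipschitz domains.

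| | Domain | Approximation | Basis | Elliptic regularity |
|---|---|---|---|---|
| [1] | Lipschitz, $d\ge2$ | three nested levels, fixed point | eigenfunctions for $b$ | interior $H^2$ |
| [6], related model | smooth, $d=2,3$ | semi-Galerkin, fixed point | eigenfunctions | global $H^2$ |
| [7], related model | $C^2$, $d=3$ | one Galerkin level | eigenfunctions | global $H^2$ |
| This paper | Lipschitz, $d\ge2$ | one Galerkin level | arbitrary | none |

**The idea.** Put $m=\nu_1\dot b/(2b^2)$. The equation for $b$ formally gives
$$
\sigma\operatorname{div}(\nabla b\otimes\nabla b)=m\nabla b+\text{a gradient}.
$$
We discretize the momentum equation with the force written as $m\nabla b$. Testing it with $v$ produces $\langle m,v\cdot\nabla b\rangle$. Testing the equation for $b$ with $\partial_tb$ produces $\langle m,\partial_tb\rangle$. Both tests are admissible in any Galerkin spaces, and the two terms add up to the dissipation $\langle m,\dot b\rangle$. The Korteweg stress and the pointwise bounds on $b$ are recovered only for the limit.

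**Contribution and credit.** What is new is the proof. It shows that this formulation, with one fixed truncation of the coefficients, yields the full theorem directly from the energy bound. The individual devices are known:

- Writing the elastic force through the material derivative is used in energy-preserving finite element methods. See Lin, Liu and Zhang [8], and also [9, 10].
- Testing with the time derivative in arbitrary Galerkin spaces is developed systematically in [11].
- The compactness argument in Step 2 is essentially Hopf's [12].
- The test with $b$ in Step 3 and the Stampacchia-type test in Step 5 have counterparts in [1].

No result of these papers is used below.

## 3. Tools

Besides basic measure theory and functional analysis, we use the Arzelà–Ascoli theorem and the following textbook facts.

- **Peano's theorem.** An initial value problem $y'=\Phi(y)$ with $\Phi:\mathbb R^N\to\mathbb R^N$ continuous has a maximally extended solution. If this solution stays bounded, it exists for all $t\ge0$.
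- **Embeddings.** The embedding $H^1\subset L^2$ is compact (Rellich), and hence so is its adjoint $L^2\subset(H^1)^*$. We have $\|\phi\|_{H^1}\le C(\|\nabla\phi\|+\|\phi\|_{L^1})$ (Poincaré). Also $H^{d+1}\subset C^1(\overline\Omega)$ continuously (Sobolev), so the elements of $Z$ are $C^1$ fields vanishing on $\partial\Omega$.
- **Chain rule** [13, §7.4]. Let $u\in W^{1,q}$, $1\le q\le\infty$, on a bounded open set, and let $g$ be Lipschitz and piecewise $C^1$. Then $g(u)\in W^{1,q}$ and $\nabla g(u)=g'(u)\nabla u$. Moreover, $\nabla u=0$ a.e. on each level set of $u$.

Integration by parts and density give, for $v\in V$ and $\phi\in H^1$,
$$
2\|Dv\|^2=\|\nabla v\|^2,\qquad\langle v,\nabla\phi\rangle=0,\qquad\operatorname{div}(\phi v)=v\cdot\nabla\phi.\tag{3}
$$

The following lemma converts the force back into a stress.

**Lemma.** *If $u\in H^1$, $\Delta u\in L^2(\Omega)$ and $w\in Z$, then*
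$$\langle\Delta u,w\cdot\nabla u\rangle=-\langle\nabla u\otimes\nabla u,\nabla w\rangle.$$

*Proof.* For smooth $u$ we have $\Delta u\,\nabla u=\operatorname{div}(\nabla u\otimes\nabla u)-\frac12\nabla|\nabla u|^2$. Hence, for every Lipschitz field $z$ with compact support in $\Omega$,
$$
\langle\Delta u,z\cdot\nabla u\rangle=-\langle\nabla u\otimes\nabla u,\nabla z\rangle+\tfrac12\langle|\nabla u|^2,\operatorname{div}z\rangle.
$$
The same identity holds for the given $u$, because the mollifications of $\nabla u$ and $\Delta u$ converge in $L^2(\operatorname{supp}z)$.

Take $z_i=\operatorname{sgn}(w_i)(|w_i|-\varepsilon)_+$. This field has compact support in $\Omega$, since $w$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. As $\varepsilon\to0$, we have $z\to w$ uniformly, and $\nabla z_i=\mathbf 1_{\{|w_i|>\varepsilon\}}\nabla w_i\to\nabla w_i$ boundedly and a.e. Dominated convergence and $\operatorname{div}w=0$ finish the proof. ∎

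## 4. Proof of the theorem

Fix the truncation $\tau(s)=\min\{\max\{s,\alpha/2\},2\beta\}$, and define on $\mathbb R$
$$
a(s)=\frac{\nu_1}{2\tau(s)^2},\qquad f(s)=\frac\mu2\Big(1-\frac1{\tau(s)}\Big),\qquad F(s)=\frac\mu2+\int_1^sf.
$$
The functions $a$ and $f$ are bounded and continuous, $\inf a>0$, and $f(s)$ has the sign of $s-1$. Thus $F$ is Lipschitz, $F\ge\mu/2$, and $F$ is affine with nonzero slope near $+\infty$ and near $-\infty$. It follows that $F(s)\ge c|s|$ for some $c>0$. By Poincaré's inequality, the sublevel sets of
$$
E(v,b)=\frac\varrho2\|v\|^2+\frac\sigma2\|\nabla b\|^2+\int_\Omega F(b)
$$
are bounded in $H\times H^1$. On $[\alpha,\beta]$ we have $\tau(s)=s$ and $F(s)=\frac\mu2(s-\ln s)$. So $E=\mathcal E$ whenever $\alpha\le b\le\beta$.

### Step 1. The Galerkin system and its energy identity

Choose any increasing sequences of finite-dimensional subspaces $Z_n\subset Z$ and $Y_n\subset H^1$ with dense unions and with $b_0\in Y_1$. We seek $C^1$ curves $v_n(t)\in Z_n$ and $b_n(t)\in Y_n$. With the abbreviations
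$$
r_n=\partial_tb_n+v_n\cdot\nabla b_n,\qquad m_n=a(b_n)r_n,
$$
we require, for all $w\in Z_n$ and $\phi\in Y_n$,
$$
\varrho\langle\partial_tv_n,w\rangle+\langle2\nu Dv_n-\varrho v_n\otimes v_n,\nabla w\rangle+\langle m_n,w\cdot\nabla b_n\rangle=0,\tag{4}
$$
$$
\langle m_n+f(b_n),\phi\rangle+\sigma\langle\nabla b_n,\nabla\phi\rangle=0.\tag{5}
$$
All integrals are finite because the elements of $Z$ are bounded. We set $b_n(0)=b_0$ and let $v_n(0)$ be the $L^2$-orthogonal projection of $v_0$ onto $Z_n$. Then $\|v_n(0)\|\le\|v_0\|$ and $v_n(0)\to v_0$ in $H$.

In a basis $(\phi_i)$ of $Y_n$, equation (5) is a linear system for $\partial_tb_n$ with the positive definite matrix $\langle a(b_n)\phi_i,\phi_j\rangle$. So (5) determines $\partial_tb_n$ as a function of $(v_n,b_n)$, and (4) then determines $\partial_tv_n$. Both functions are continuous on $Z_n\times Y_n$, by dominated convergence. Peano's theorem gives a maximally extended solution.

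Take $w=v_n$ and $\phi=\partial_tb_n$, and add the two equations. The convective term vanishes, since $\langle v_n\otimes v_n,\nabla v_n\rangle=\frac12\langle v_n,\nabla|v_n|^2\rangle=0$ by (3). The two terms containing $m_n$ add up to $\langle m_n,r_n\rangle$. Therefore
$$
E(v_n(t),b_n(t))+\int_0^t\!\!\int_\Omega\big(2\nu|Dv_n|^2+a(b_n)r_n^2\big)=E(v_n(0),b_0)\le E(v_0,b_0).\tag{6}
$$
Hence the solution exists on $[0,T]$. With $C$ independent of $n$, it satisfies
$$
\max_{[0,T]}\big(\|v_n\|+\|b_n\|_{H^1}\big)+\|\nabla v_n\|_{L^2(Q)}+\|r_n\|_{L^2(Q)}\le C.\tag{7}
$$

### Step 2. Compactness

Fix $w\in Z_k$ and $\phi\in L^\infty(\Omega)$. By (4), (7) and $\partial_tb_n=r_n-v_n\cdot\nabla b_n$,
$$
|\langle\partial_tv_n,w\rangle|+|\langle\partial_tb_n,\phi\rangle|\le C_{w,\phi}\big(1+\|\nabla v_n\|+\|r_n\|\big)\qquad(n\ge k).
$$
The right side is bounded in $L^2(0,T)$. So, with $u_n=(v_n,b_n)$ and $z=(w,\phi)$, the functions $t\mapsto\langle u_n(t),z\rangle$ are equicontinuous.

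Such $z$ are dense in the separable space $H\times L^2$, in which $u_n(t)$ is uniformly bounded. By Arzelà–Ascoli and a diagonal argument, there is a subsequence along which $\langle u_n(\cdot),z\rangle$ converges uniformly on $[0,T]$ for every $z\in H\times L^2$. The limits define $u=(v,b)\in C_w([0,T];H\times L^2)$ with $u(0)=(v_0,b_0)$. In view of (7),
$$
u_n(t)\rightharpoonup u(t)\ \text{ in }H\times H^1\text{ for every }t,\qquad u_n\rightharpoonup u\ \text{ in }L^2(0,T;V\times H^1).\tag{8}
$$
Since $b$ is bounded in $H^1$ and weakly continuous in $L^2$, it belongs to $C_w([0,T];H^1)$. Rellich's theorem then gives $b\in C([0,T];L^2)$.

By compactness of $L^2\subset(H^1)^*$, we have $\|u_n(t)-u(t)\|_{(H^1)^*}\to0$ for every $t$, and these norms are uniformly bounded. Dominated convergence yields
$$
\|u_n-u\|_{L^2(Q)}^2\le\|u_n-u\|_{L^2(0,T;H^1)}\,\|u_n-u\|_{L^2(0,T;(H^1)^*)}\to0.\tag{9}
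$$

Pass to a further subsequence such that $b_n\to b$ a.e. in $Q$ and $r_n$ converges weakly in $L^2(Q)$. By (3) and (9),
$$r_n=\partial_tb_n+\operatorname{div}(b_nv_n)\to\partial_tb+\operatorname{div}(bv)=\dot b$$
in distributions. Thus $\dot b\in L^2(Q)$, and $\partial_tb=\dot b-v\cdot\nabla b\in L^2(0,T;L^1(\Omega))$. Since $a(b_n)$ and $f(b_n)$ converge boundedly and a.e., we have in $L^2(Q)$
$$
m_n\rightharpoonup m:=a(b)\dot b,\qquad\sqrt{a(b_n)}\,r_n\rightharpoonup\sqrt{a(b)}\,\dot b,\qquad f(b_n)\to f(b).\tag{10}
$$

### Step 3. The equation for $b$

Fix $\phi\in Y_k$, multiply (5) by a function in $C_c^\infty(0,T)$, integrate in time, and use (8) and (10). By density and separability we obtain, for a.e. $t$,
$$
\langle m+f(b),\phi\rangle+\sigma\langle\nabla b,\nabla\phi\rangle=0\qquad\text{for all }\phi\in H^1.\tag{11}
$$
In particular, $\sigma\Delta b=m+f(b)\in L^2(Q)$.

Now take $\phi=b_n(t)$ in (5) and $\phi=b(t)$ in (11). By (9) and (10),
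$$
\sigma\int_Q|\nabla b_n|^2=-\int_Q\big(m_n+f(b_n)\big)b_n\ \longrightarrow\ -\int_Q\big(m+f(b)\big)b=\sigma\int_Q|\nabla b|^2.
$$
Together with the weak convergence (8), this gives
$$
\nabla b_n\to\nabla b\quad\text{in }L^2(Q).\tag{12}
$$

### Step 4. The momentum equation

Fix $w\in Z_k$. By (9), $v_n\otimes v_n\to v\otimes v$ in $L^1(Q)$. By (10) and (12), the last term of (4) is the product of a weakly and a strongly convergent sequence in $L^2(Q)$. Therefore, in distributions on $(0,T)$,
$$
\varrho\frac d{dt}\langle v,w\rangle+\langle2\nu Dv-\varrho v\otimes v,\nabla w\rangle+\langle m,w\cdot\nabla b\rangle=0.
$$
Since $m=\sigma\Delta b-f(b)$, the Lemma and (3) give, for a.e. $t$,
$$
\langle m,w\cdot\nabla b\rangle=\sigma\langle\Delta b,w\cdot\nabla b\rangle-\langle w,\nabla F(b)\rangle=-\sigma\langle\nabla b\otimes\nabla b,\nabla w\rangle.
$$
Thus $\varrho\frac d{dt}\langle v,w\rangle=-\langle S,\nabla w\rangle$, where
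$$
S=2\nu Dv-\sigma\nabla b\otimes\nabla b-\varrho v\otimes v\in L^2(0,T;L^1(\Omega)^{d\times d}).
$$
Because $Z$ embeds in $C^1(\overline\Omega)^d$, the functional $w\mapsto\langle S,\nabla w\rangle$ belongs to $L^2(0,T;Z^*)$, and the identity extends by density to all $w\in Z$. This proves $\partial_tv\in L^2(0,T;Z^*)$ and (1).

### Step 5. The truncation is inactive

Define
$$
\chi(s)=\arctan\big((s-\beta)_+-(\alpha-s)_+\big),\qquad G(s)=\int_1^sa\chi.
$$
The function $\chi$ is bounded, Lipschitz, piecewise $C^1$ and nondecreasing. It vanishes exactly on $[\alpha,\beta]$, and this interval contains $1$. Hence $f\chi\ge0$. Also, $G$ is $C^1$ and Lipschitz, vanishes on $[\alpha,\beta]$, and is positive elsewhere.

By Step 2, $b\in W^{1,1}(Q)$. The chain rule gives
$$\partial_tG(b)+v\cdot\nabla G(b)=G'(b)\dot b=m\chi(b).$$
Integrate over $\Omega$. The transport term vanishes by (3). Using (11) with $\phi=\chi(b(t))$, we find, in distributions on $(0,T)$,
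$$
\frac d{dt}\int_\Omega G(b)=-\int_\Omega\big(f(b)\chi(b)+\sigma\chi'(b)|\nabla b|^2\big)\le0.
$$
The nonnegative function $t\mapsto\int_\Omega G(b(t))$ is continuous on $[0,T]$, because $b\in C([0,T];L^2)$. It vanishes at $t=0$, so it vanishes identically.

Thus $\alpha\le b(t)\le\beta$ a.e. in $\Omega$, for every $t$. In particular $\tau(b)=b$, and (11) multiplied by $2$ is (2). This completes (i) and (ii).

### Step 6. The energy inequality and the initial data

Fix any $t\in[0,T]$. By (8) and Rellich's theorem, $b_n(t)\to b(t)$ in $L^2$, so $\int_\Omega F(b_n(t))\to\int_\Omega F(b(t))$. By (8) and (10), every other term on the left of (6) is a positive multiple of the squared $L^2$ norm of a weakly convergent sequence. Lower semicontinuity gives
$$
E(v(t),b(t))+\int_0^t\!\!\int_\Omega\big(2\nu|Dv|^2+a(b)|\dot b|^2\big)\le E(v_0,b_0).
$$
By Step 5, this is (iii).

As $t\to0^+$, Step 2 gives $(v(t),\nabla b(t))\rightharpoonup(v_0,\nabla b_0)$ in $L^2$ and $b(t)\to b_0$ in $L^2$. In particular $\int_\Omega F(b(t))\to\int_\Omega F(b_0)$, so (iii) implies
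$$
\limsup_{t\to0^+}\big(\varrho\|v(t)\|^2+\sigma\|\nabla b(t)\|^2\big)\le\varrho\|v_0\|^2+\sigma\|\nabla b_0\|^2.
$$
In a Hilbert space, weak convergence together with this norm inequality implies strong convergence. This proves (iv) and the theorem. ∎
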